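\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Ter}{\mathrm{Ter}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\edim}{\operatorname{edim}}
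\newcommand{\ol}[1]{\overline{#1}}

\title{The irreducible components of the moduli stack of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the irreducible components of the moduli stack of reduced $n$-pointed complex curves of genus $g$ fall into finitely many series. We list all of them for $g\leq 5$, and for every $g$ we list all of them outside a set of density zero. The number of components whose general curve has at most $N$ irreducible components is eventually a quasi-polynomial in $N$ of degree $\lfloor g/3\rfloor$. The main steps are a classification of the generic curve singularities of genus at most five and a stability theorem for generic singularities with many branches. We also prove that there are only finitely many families of generic singularities of each multiplicity.
\end{abstract}

\maketitle
\tableofcontents

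\section{Introduction}

Let $\UU_{g,n}$ be the moduli stack of connected reduced $n$-pointed complex curves of arithmetic genus $g$. Mumford \cite{mumford} and Pinkham \cite{pinkham} found that it can have irreducible components other than the component of smoothable curves. Bozlee proved that it is connected \cite{bozlee_conn}, and then that every component meets the smoothable one \cite{bozlee}. This paper addresses the question of what the components are.

There are infinitely many when $g\geq3$, so we count them by size. Let $c_{g,n}(N)$ be the number of irreducible components of $\UU_{g,n}$ whose general curve has at most $N$ irreducible components. For the pairs $(\gamma,m)$ in the list
\begin{equation}\label{eq:list}
 \gamma=3,\ m\geq15;\qquad \gamma=4,\ m\geq10;\qquad \gamma=5,\ m\geq13,
\end{equation}
write $L_{\gamma,m}$ for the union of $m$ general lines through the origin of $\CC^{m-\gamma}$.

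\begin{theorem}\label{thm:main_intro} (= Theorem \ref{thm:main})
Let $g\geq3$, $n\geq0$, and $k=\lfloor g/3\rfloor$.
\begin{enumerate}
\item For large $N$, the function $c_{g,n}(N)$ is a quasi-polynomial, and
\[
 c_{g,n}(N)=\frac{s_{g,n}}{(k!)^2}\,N^k+O(N^{k-1}),
\]
where $s_{g,n}\geq1$ counts the graphs of Definition \ref{def:skeleton}.
\item Every combinatorial way of joining smooth pointed curves at singularities $L_{\gamma,m}$ from the list \eqref{eq:list} into a connected $n$-pointed curve of genus $g$ gives an irreducible component of $\UU_{g,n}$, and these components are distinct. They account for all but $O(N^{k-1})$ of the components counted by $c_{g,n}(N)$, and for all of them if $g\leq5$.
\end{enumerate}
\end{theorem}

For example, besides the smoothable component, the components of $\UU_{3,0}$, $\UU_{4,0}$, and $\UU_{5,0}$ form one, three, and nine infinite sequences (Example \ref{ex:low_genus}).

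The building blocks are the singularities that occur on the general curve of a component, which Stevens calls generic \cite{stevens_nonsmoothable}. We describe them using Ishii's territories \cite{ishii,bozlee}. A singularity with $m$ branches and delta invariant $\delta$ has genus $g=\delta-m+1$ and \textbf{type} $(g,m)$. The territory $\Ter^g_m$ is the projective variety parametrizing the subalgebras of $\prod_{i=1}^m\CC\{t_i\}$ that are singularities of this type.

\begin{definition}\label{def:generic}
Let $(g,m)\neq(0,1)$. A singularity of type $(g,m)$ is \textbf{persistent} if, in each of its deformations over a disc, all nearby fibers have a point of type $(g,m)$. A \textbf{generic family} is an irreducible component of $\Ter^g_m$ containing a dense open set of persistent singularities.
\end{definition}

In Section \ref{sec:basic} we identify the components of $\UU_{g,n}$ with certain graphs labeled by generic families. The rest of the paper studies the labels.

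\bigskip

In Sections \ref{sec:deep} and \ref{sec:five} we classify generic families of low genus, with no restriction on the number of branches. The main point is to deform any singularity whose conductor is large compared to its multiplicity on some branch.

\begin{theorem} (= Theorem \ref{thm:five})
The generic families of genus at most $5$ are exactly the families of the singularities $L_{\gamma,m}$ in the list \eqref{eq:list}.
\end{theorem}

This contains the case of genus at most $5$ of Stevens' conjecture that generic singularities have smooth branches \cite{stevens_nonsmoothable}. Remark \ref{rmk:literature} compares it with earlier work. Genus $5$ is exactly what Theorem \ref{thm:main_intro} requires: if a curve of genus $g$ has $\lfloor g/3\rfloor$ generic singularities, each has genus at most $5$.

\bigskip

In Section \ref{sec:series} we turn to arbitrary genus. We do not obtain a list, but we show that the classification stabilizes as branches are added.

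\begin{theorem} (cf.\ Theorem \ref{thm:series})
For each $g$, the generic families of genus $g$ consist, up to ordering the branches, of finitely many exceptional families and finitely many infinite series. Each term of a series is obtained from the previous one by adding a general smooth branch of conductance two.
\end{theorem}

\bigskip

In Section \ref{sec:multiplicity} we bound the multiplicity instead of the genus.

\begin{theorem} (= Theorem \ref{thm:multiplicity})
For each $e$ there is a constant $\delta_e$ such that every reduced curve singularity of multiplicity $e$ deforms to a curve whose singularities all have $\delta\leq\delta_e$. In particular, there are only finitely many generic families of multiplicity $e$.
\end{theorem}

Theorem \ref{thm:main_intro} is deduced in Section \ref{sec:count}.

\subsection{Acknowledgments}
The use of territories and of contraction of branches follows \cite{bozlee,bgs}. The relation between cones over points and canonical curves in Section \ref{ssec:cones} is due to Pinkham \cite{pinkham} and Stevens \cite{stevens_canonical}. Lifting an arc to a resolution and perturbing it there, as in Section \ref{sec:multiplicity}, goes back to Nash \cite{nash}.

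\subsection{Tool and computational resource disclosure}
This paper was written by a large language model. The proofs use no computer calculations.

\section{Basic theory}\label{sec:basic}

\subsection{Conventions}

We work over $\CC$. A singularity is the local ring $(R,\mm)$ of a reduced analytic curve germ, with normalization $\ol R=\prod_{i=1}^m\CC\{t_i\}$. Its conductor is $\cc=\prod(t_i^{c_i})$, and the $c_i$ are its conductances. We put
\[
 \nn=\mm\ol R=\prod(t_i^{e_i}),
\]
so that $e_i$ is the multiplicity of the $i$th branch and $e=\sum e_i$ is that of $R$. Recall that $\sum c_i\leq2\delta$, with equality if and only if $R$ is Gorenstein. Equivalently,
\begin{equation}\label{eq:gor}
 \sum(c_i-2)\leq 2g-2,\quad\text{with equality if and only if $R$ is Gorenstein.}
\end{equation}
Thus $\Ter^g_m$ is the reduced complex fiber of the scheme $\Ter^g_{(2\delta,\ldots,2\delta)}$ of \cite{bozlee}.

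We write $R'\vee R''$ for a transverse union and call $R'$, $R''$ its summands. We also count a singularity as a summand of itself. The singularities of genus $0$ are the \textbf{ordinary} $m$-fold points, that is, the unions of coordinate axes. For $m\geq4$, the \textbf{elliptic} $m$-fold point is the cone over $m$ points in general position in $\PP^{m-2}$. It is the only Gorenstein singularity of genus at most $1$ and embedding dimension $m-1$ \cite[Appendix A]{smyth}. Ordinary points and these elliptic points satisfy $\mm^2=\prod(t_i^2)$.

The \textbf{model} of $R\in\Ter^g_m$ is the curve of genus $g$ obtained from $m$ copies of $\PP^1$, with coordinates $t_i$, by inserting the singularity $R$ at the points $t_i=0$. It has marked points $p_i$ at $t_i=\infty$.

We use the following standard facts.
\begin{enumerate}[(D1)]
\item The stack $\UU_{g,n}$ is algebraic, and the curves with at most $N$ irreducible components form an open substack of finite type \cite{hall}.
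\item Deformations over a disc of the singular points of a reduced proper curve extend, after shrinking the disc, to a deformation of the curve \cite[Section 29]{hartshorne}.
\item In a deformation of a singularity $R$ over a disc, the nearby fibers are connected \cite{bg}, and the sum of the delta invariants of their singular points is at most $\delta(R)$. If equality holds, the normalization of the total space is smooth over the disc and normalizes every fiber \cite[Section II.2.6]{gls}.
\end{enumerate}

\begin{lemma}\label{lem:equisingular}
Suppose that in a deformation over a disc of a singularity of type $(g,m)\neq(0,1)$, every nearby fiber has a point of type $(g,m)$. Then this is the only singular point of the fiber, and in suitable coordinates these singularities are given by a holomorphic map from the disc to $\Ter^g_m$.
\end{lemma}
\begin{proof}
By (D3) there is no other singular point, and the normalization of the total space consists of $m$ families of discs. Since the fibers are connected, each of the $m$ discs in a fiber contains a preimage of the singular point, hence exactly one. These preimages therefore form $m$ sections. Choose coordinates $t_i$ centered on them. The structure sheaf has locally free cokernel of rank $\delta$ in its normalization, so it defines the required map.
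\end{proof}

The next lemma is the usual blowing down of deformations.

\begin{lemma}\label{lem:blowdown}
Let $\pi:\widehat C\to C$ be a morphism of connected reduced projective curves of the same arithmetic genus with $\pi_*\OO_{\widehat C}=\OO_C$. Let $f:\mathcal X\to S$ be a deformation of $\widehat C$, and let $\mathcal L$ be a line bundle on $\mathcal X$ whose restriction to $\widehat C$ is the pullback of an ample bundle on $C$. Then, after shrinking $S$, contracting the components of $\mathcal L$-degree zero in each fiber gives a deformation of $C$. In particular, if $\widehat C$ is smoothable, so is $C$.
\end{lemma}
\begin{proof}
The equality of genera gives $R^1\pi_*\OO_{\widehat C}=0$. Replacing $\mathcal L$ by a power, we may assume it is globally generated and has no $H^1$ on the central fiber, hence on all nearby fibers. Its positive powers then have the same properties. So $\bigoplus_l f_*\mathcal L^l$ is flat and commutes with base change, and its Proj is the required family. For the last claim, one obtains $\mathcal L$ by extending a divisor supported at smooth points, and nothing is contracted in a smooth fiber.
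\end{proof}

\subsection{Components and graphs}

\begin{definition}
A \textbf{decorated graph} $\Gamma$ is a finite connected bipartite graph, possibly with multiple edges, together with the following data.
\begin{enumerate}
\item Each black vertex $v$ has a genus $h_v\geq0$. We write $b_v$ for its number of edges.
\item Legs numbered $1,\ldots,n$ are attached to the black vertices.
\item Each white vertex $w$ has $m_w\geq1$ edges, a genus $g_w$ with $(g_w,m_w)\neq(0,1)$, and an irreducible component $T_w$ of $\Ter^{g_w}_{m_w}$, with branches indexed by the edges at $w$.
\end{enumerate}
Its genus is
\begin{equation}\label{eq:genus}
 g=1+\sum_v(h_v+b_v-1)+\sum_w(g_w-1).
\end{equation}
We call $\Gamma$ \textbf{generic} if every $T_w$ is a generic family.
\end{definition}

Let $Y_\Gamma$ be the irreducible stack parametrizing a point of each $T_w$ and, for each $v$, a smooth curve of genus $h_v$ with $b_v$ distinct points, sufficiently long jets of coordinates at these points, and an arbitrary point for each leg. Inserting the singularities defines a morphism $Y_\Gamma\to\UU_{g,n}$ \cite[Section 4]{bgs}. Let $W_\Gamma$ be the closure of its image.

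\begin{proposition}\label{prop:graphs}
The map $\Gamma\mapsto W_\Gamma$ is a bijection from isomorphism classes of generic decorated graphs of genus $g$ with $n$ legs to irreducible components of $\UU_{g,n}$.
\end{proposition}
\begin{proof}
Each open substack in (D1) is covered by the images of finitely many $Y_\Gamma$, so every component is some $W_\Gamma$.

Suppose $W_\Gamma$ is a component. The image of $Y_\Gamma$ is constructible, so it contains a nonempty open substack of $\UU_{g,n}$. Let $C$ be a curve in this open substack. If a singularity of $C$ were not persistent, we could use (D2) to deform it while keeping the other singularities fixed. The nearby curves would have fewer points of that type, so they would not lie in the image of $Y_\Gamma$, a contradiction. Hence $\Gamma$ is generic.

Conversely, let $\Gamma$ be generic. Choose $C$ in the image of $Y_\Gamma$ whose marked points are smooth and whose singularities are persistent and lie on only one component of their territories. The last condition does not depend on coordinates, because the group of coordinate changes is connected. Let $W_{\Gamma'}$ be a component containing $C$. Choose a deformation of $C$ over a disc whose other fibers lie in the image of $Y_{\Gamma'}$. By Lemma \ref{lem:equisingular}, the nearby fibers have the same underlying graph as $C$, and their singularities lie on the $T_w$ and on no other components. So $\Gamma'\cong\Gamma$. This shows that $W_\Gamma$ is a component and that it determines $\Gamma$.
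\end{proof}

\section{Deep and shallow branches}\label{sec:deep}

\subsection{Deforming an overring}

Often $R$ is obtained from a simpler singularity by collapsing tangent vectors. We will deform the simpler singularity and carry the tangent vectors along.

\begin{definition}
A singularity is \textbf{flexible} if it has a deformation over a disc, with a section, such that the embedding dimension is constant along the section and the genus at its general point is strictly smaller.
\end{definition}

\begin{lemma}\label{lem:pinch}
Let $R\subseteq R'\vee R''$ be singularities with $\mm'^2\oplus\mm''^2\subseteq\mm$, where the summand $R''$ may be absent. Put $Q=(\mm'\oplus\mm'')/\mm$. Suppose $R'$ has a deformation over a disc $S$ and a section, with ideal $I$, such that
\begin{enumerate}
\item the general point of the section is a singular point of its fiber, of genus less than $g(R')$, and
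\item the map $\mm'\to Q$ extends to an $\OO_S$-linear map $I/I^2\to Q\otimes\OO_S$.
\end{enumerate}
Then $R$ is not persistent. In particular, $R$ is not persistent if $R'$ is flexible.
\end{lemma}
\begin{proof}
Glue the trivial deformation of $R''$ to the deformation of $R'$ along the section, and let $J$ be the ideal of the section in the result. The quotient map to $Q$ extends to $J\to J/J^2\to Q\otimes\OO_S$, which is surjective near $0\in S$. Then $\OO_S\oplus\ker(J\to Q\otimes\OO_S)$ is a flat deformation of $R$. Its general fiber is singular at the section, with genus
\[
 g(R'_s)+g(R'')+\dim Q<g(R')+g(R'')+\dim Q=g(R).
\]
By Lemma \ref{lem:equisingular}, $R$ is not persistent. If the embedding dimension is constant along the section, then $I/I^2$ is free and (ii) is automatic.
\end{proof}

\begin{lemma}\label{lem:flexible}
Let $R$ have positive genus and not be the elliptic $4$-fold point. If $\edim R\leq3$, or if $\edim R$ equals the multiplicity $e$, then $R$ is flexible.
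\end{lemma}
\begin{proof}
In the first three cases below we add $s$ times general polynomials to the data defining $R$. The resulting initial forms are in general position for all but finitely many $s$, hence for all small $s\neq0$.

If $R$ is planar, add $s$ times a general quadric to its equation. This gives a node.

If $R$ is a complete intersection with $\edim R=3$, then $g(R)\geq2$. Adding $s$ times general quadrics to both equations gives an elliptic $4$-fold point.

If $\edim R=3$ and $R$ is not a complete intersection, it has a Hilbert--Burch matrix of size $(\rho+1)\times\rho$ with $\rho\geq2$ and with entries vanishing at the origin. Any perturbation of this matrix defines a flat deformation. Add $s\cdot\mathrm{diag}(\mathrm{Id}_{\rho-2},A)$, where $A$ is a general $3\times2$ matrix of linear forms. For $s\neq0$, row and column operations leave a $3\times2$ matrix whose linear part is $sA$ plus a fixed matrix. This gives an ordinary triple point.

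Finally, if $\edim R=e$, then $\mm^2=x\mm$ for a general $x\in\mm$. So $B=x^{-1}\mm$ is a ring, free of rank $e$ over $\CC\{x\}$, and $R=\CC+xB$ is obtained from $B$ by collapsing the fiber $x=0$ to a point. Collapsing the fiber $x=s$ instead gives a flat family whose general member has an ordinary $e$-fold point.
\end{proof}

If $G$ is a singular Gorenstein germ, then $\End(\mm_G)/G$ has length one and is the socle of $\ol G/G$. So $\End(\mm_G)$ is contained in every ring between $G$ and $\ol G$ other than $G$.

\begin{lemma}\label{lem:gorenstein}
Let $G$ be Gorenstein of embedding dimension $3$ or $4$, and suppose $H=\End(\mm_G)$ is local. Then $H$ has a deformation over a disc $S$ and a section, with ideal $I$, such that
\begin{enumerate}
\item the general point of the section is an ordinary $4$-fold or $5$-fold point, and is $4$-fold if $\edim G=3$, and
\item the map $\mm_H\to\mm_H/\mm_G\cong\CC$ extends to a map $I/I^2\to\OO_S$.
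\end{enumerate}
\end{lemma}
\begin{proof}
We first deform $G$ to an elliptic point at the origin. If $\edim G=3$, then $G$ is a complete intersection, and we add $s$ times general quadrics to get an elliptic $4$-fold point. If $G$ is a complete intersection in $4$-space, we get the same result by adding $s$ times a linear form to one equation and $s$ times general quadrics to the other two. Otherwise $G$ is defined by the Pfaffians of a skew matrix of odd size at least $5$ with entries vanishing at the origin, and skew perturbations of this matrix define flat deformations \cite{be}. Add $s\cdot\mathrm{diag}(E,A)$, where $E$ is an invertible constant skew matrix and $A$ is a general skew $5\times5$ matrix of linear forms. This gives an elliptic $5$-fold point.

Let $\mathcal G$ be the total ring of this deformation and $J$ the ideal of the section. As $\mathcal G$ is Gorenstein and $J$ is a maximal Cohen--Macaulay module, $\mathcal H=\Hom(J,\mathcal G)$ is flat over $S$ and its formation commutes with restriction to fibers. On each fiber it sends the maximal ideal into itself. Hence $\mathcal H=\End(J)$ is a deformation of $H$. For an elliptic $m$-fold point, the endomorphism ring of the maximal ideal is the ordinary $m$-fold point.

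The $\OO_S$-algebra $\mathcal H/J$ is free of rank two and has local fibers, so it is $\OO_S[\epsilon]/(\epsilon^2)$. Let $I$ be the preimage of $(\epsilon)$. Then $I\to I/J\cong\OO_S$ is the map in (ii).
\end{proof}

\subsection{The branches of a persistent singularity}

\begin{definition}
The $i$th branch of $R$ is \textbf{shallow} if $c_i\leq2e_i$ and \textbf{deep} otherwise. Let $D$ be the set of deep branches. We view $\ol R_D=\prod_{i\in D}\CC\{t_i\}$ as an ideal of $\ol R$, and use the subscript $D$ for projections to it. If $D\neq\emptyset$, a \textbf{hull} of $R$ is a local ring $H$ with $R_D\subseteq H\subseteq\ol R_D$ and $\mm_H^2\subseteq\mm$.
\end{definition}

In the language of \cite{bozlee}, all branches are shallow if and only if $R$ lies in the spine for the conductances $(2e_1,\ldots,2e_m)$.

Let $P=\CC+\prod_{i\notin D}(t_i^{e_i})$. Then $\mm_P^2\subseteq\cc$. If $f,f'\in\mm$, the shallow part of $ff'$ lies in $\mm_P^2$, so its deep part $f_Df'_D$ lies in $\mm$. Thus $R_D$ is a hull. For any hull $H$, the inclusion $R\subseteq H\vee P$ is of the kind considered in Lemma \ref{lem:pinch}.

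\begin{proposition}\label{prop:persistent}
Let $R$ be persistent.
\begin{enumerate}
\item Every shallow branch has $e_i=1$ and $c_i=2$.
\item No summand of a hull is flexible. Every such summand has embedding dimension at least $4$ and multiplicity at least $5$.
\end{enumerate}
\end{proposition}
\begin{proof}
The embedding dimension of $P$ equals its multiplicity. By Lemmas \ref{lem:pinch} and \ref{lem:flexible}, $P$ has genus $0$, so $e_i=1$ for each shallow branch. If $c_i=1$, then $R$ is the transverse union of the $i$th branch and a germ $R'$. If $R'$ is smooth, then $R$ is a node, which is not persistent. Otherwise, moving the point of attachment along a branch of $R'$ gives a deformation with two singular points, contrary to Lemma \ref{lem:equisingular}. This proves (i).

A summand $H'$ of a hull is not flexible by Lemma \ref{lem:pinch}. It is not of genus $0$ or an elliptic $4$-fold point, since then $\mm_{H'}^2\subseteq\mm$ would give $c_i\leq2$ on its branches. By Lemma \ref{lem:flexible}, its embedding dimension is at least $4$ and is less than its multiplicity.
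\end{proof}

Assume now that $R$ is persistent and $D\neq\emptyset$. Since $t_i^{c_i-1}\notin R$, we may choose a linear functional
\[
 \lambda:\ol R\to\CC\quad\text{with}\quad\lambda(R)=0\quad\text{and}\quad\lambda(t_i^{c_i-1})\neq0\text{ for all }i.
\]
The symmetric form $(f,f')\mapsto\lambda(ff')$ is nondegenerate on $\ol R/\cc$. Its restriction to $\nn$ has radical $\rr=\prod(t_i^{c_i-e_i})$ and rank $r=\sum(c_i-2e_i)$. The subspace $\mm$ is isotropic, and $\lambda$ is nonzero on $\rr$. So there are integers $a,b\geq0$ with
\[
 \dim\nn/(\mm+\rr)=\lceil r/2\rceil+a,\qquad \dim\rr/(\mm\cap\rr)=1+b.
\]
Here $a=0$ means that $\mm+\rr$ is a maximal isotropic subspace of $\nn$, and $b=0$ means that $\mm\cap\rr=\ker\lambda\cap\rr$. Put $\sigma=\sum(c_i-2)=r+2(e-m)$. Since $g=(e-m)+\dim\nn/\mm$, we obtain
\begin{equation}\label{eq:ab}
 g=\lceil\sigma/2\rceil+1+a+b.
\end{equation}
Let $e_D=\sum_{i\in D}e_i$. Proposition \ref{prop:persistent}, applied to the hull $R_D$, gives
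\begin{equation}\label{eq:sigma}
 \sigma\geq\sum_{i\in D}(2e_i-1)\geq e_D\geq5.
\end{equation}

\section{Generic singularities of genus at most five}\label{sec:five}

\subsection{Cones}\label{ssec:cones}

Let $m>g$. For a subspace $V\subseteq\CC^m$ of codimension $g$, put
\[
 L(V)=\CC+\Bigl\{\sum v_it_i: v\in V\Bigr\}+\prod(t_i^2).
\]
These singularities form a Grassmannian in $\Ter^g_m$. We write $L_{g,m}$ for its general member. In the range \eqref{eq:list} we have $m\leq\binom{m-g+1}2$, so $L_{g,m}$ is generated in degree one and is the union of lines described in the introduction.

A smooth point $p$ of a connected reduced proper curve $X$ determines a connecting map $\OO(p)|_p\to H^1(X,\OO_X)$. When this is nonzero, write $q(p)\in\PP(H^1(X,\OO_X))$ for its image. For smooth $X$, this is the canonical map. If $X$ is the model of $L(V)$, then $H^1(X,\OO_X)=\CC^m/V$, and for every smooth point $p$ of the $i$th line, $q(p)$ is the class of the $i$th basis vector. So for the model of $L_{g,m}$, the points $q(p_1),\ldots,q(p_m)$ are general points of $\PP^{g-1}$.

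\begin{lemma}[Pinkham, Stevens]\label{lem:cones}
If $g\leq5$ and $(g,m)$ is not in the list \eqref{eq:list}, then $L_{g,m}$ is smoothable.
\end{lemma}
\begin{proof}
In these cases, $m$ general points of $\PP^{g-1}$ are the canonical images of distinct points $p_i$ of a smooth curve $X$ of genus $g$. There is no condition for $g\leq1$, and the claim is clear for $g=2$. For $g=3,4,5$, it is the classical fact that a smooth canonical curve passes through $14$, $9$, or $12$ general points, respectively \cite{stevens_canonical}.

Let $E=\sum p_i$, so that $H^1(X,\OO(E))=0$. Filter the coordinate ring of $X\setminus E$ by the spaces $H^0(X,\OO(jE))$. The associated graded ring has $\ker(\OO(E)|_E\to H^1(X,\OO_X))$ in degree one and all of $\OO(jE)|_E$ in each degree $j\geq2$. It therefore defines $L_{g,m}$, and the Rees algebra gives a smoothing.
\end{proof}

\subsection{Excluding deep branches}

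\begin{proposition}\label{prop:nodeep}
A persistent singularity of genus at most $5$ has no deep branches.
\end{proposition}
\begin{proof}
Suppose $R$ is persistent of genus at most $5$ and $D\neq\emptyset$. By \eqref{eq:ab} and \eqref{eq:sigma}, either
\[
 \sigma\in\{5,6\}\text{ and }a+b\leq1,\qquad\text{or}\qquad\sigma\in\{7,8\},\ a=b=0,\text{ and }g=5.
\]

\emph{Step 1: a maximal hull.} Choose a maximal isotropic subspace $\mm_H$ of $\nn_D$ containing $\mm_D+\rr_D$. We claim that $\mm_H^2\subseteq\mm$.

If $a=0$, then $\mm_H=\mm_D+\rr_D$, and the claim follows from $\mm_D^2\subseteq\mm$ and $\nn\rr=\cc$.

If $a=1$, then $b=0$ and $\sigma\leq6$. We first check that $c_i\leq3e_i$ for all $i$. The numbers $c_i-2-e_i$ for $i\in D$ are at least $e_i-1$, and their sum is $\sigma-e_D\leq1$. So a branch with $c_i>3e_i$ would have $(e_i,c_i)=(1,4)$, and all other deep branches would have $(e_j,c_j)=(1,3)$. For a general $x\in\mm$, the element $x^3$ would then be a nonzero multiple of $t_i^3$ modulo $\cc$, contradicting $c_i=4$. Thus $\nn_D^2\subseteq\rr$, and $\mm_H^2\subseteq\ker\lambda\cap\rr\subseteq\mm$.

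It follows that $\mm_H^2\subseteq\mm\cap\ol R_D\subseteq\mm_H$, so $H=\CC+\mm_H$ is a hull. Its multiplicity is $e_D\leq\sigma\leq8$. By Proposition \ref{prop:persistent}, $H$ is not a transverse union, is not flexible, and has $\edim H\geq4$.

\emph{Step 2: $\sigma$ is not even.} Suppose it is. The ring $G=\CC+(\mm_H\cap\ker\lambda)$ has conductances $(c_i)_{i\in D}$ and genus $\sigma/2+1$. By \eqref{eq:gor} it is Gorenstein. Since $H/G$ has length one, $H=\End(\mm_G)$.

Divide the branches of $G$ into two nonempty sets, and let $G_1,G_2$ be the corresponding subcurves. Then $H\subseteq G_1\times G_2$, and since $H$ is local, $H\subseteq G_1\vee G_2$. Every inclusion in the chain
\[
 G\subsetneq H\subsetneq G_1\vee G_2\subsetneq G_1\times G_2
\]
is strict, so the two subcurves meet in a scheme of length at least $3$. In other words, the model of $G$ is numerically $3$-connected. By \cite[Theorem 3.6]{cfhr}, a numerically $3$-connected Gorenstein curve either has very ample dualizing sheaf or admits a finite map of degree two to $\PP^1$. The second alternative is impossible, as $G$ has multiplicity at least $5$. So the model embeds in $\PP^{\sigma/2}$. Since $H$ is generated over $G$ by one element,
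\[
 4\leq\edim H\leq\edim G+1\leq\sigma/2+1.
\]

If $\sigma=6$, then $\edim G=3$ and $\edim H=4$. Lemma \ref{lem:gorenstein} deforms $H$ to an ordinary $4$-fold point. So $H$ is flexible, a contradiction.

If $\sigma=8$, then $\edim G$ is $3$ or $4$. Since $a=b=0$, the ideal $\mm$ is the kernel of $\lambda$ on $\mm+\rr=\mm_H\oplus\mm_P$. So the map $\mm_H\to Q$ of Lemma \ref{lem:pinch} is $\mm_H\to\mm_H/\mm_G$. Lemma \ref{lem:gorenstein} supplies the hypotheses of Lemma \ref{lem:pinch}, and $R$ is not persistent, a contradiction.

\emph{Step 3: Gorenstein curves of genus at most $5$ are smoothable.} A persistent Gorenstein singularity has $\sum(c_i-2)=2g-2$, which is even. If its genus is at most $5$, Step 2 shows that it has no deep branches. Then all $c_i=2$ and $g=1$. By Lemma \ref{lem:cones}, no generic family of genus at most $5$ has Gorenstein general member. Being Gorenstein is an open condition, so Proposition \ref{prop:graphs} shows that a Gorenstein curve of arithmetic genus at most $5$ lies on the smoothable component.

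\emph{Step 4: $\sigma\neq7$.} Suppose $\sigma=7$. We will make $R$ Gorenstein by adding a branch. Here $\sum c_i=2\delta-1$. Taking orthogonal complements in $\ol R$ for our form, we get $\dim R^\perp/R=1$ and $\dim\mm^\perp/\mm=3$.

Since $r$ is odd and $a=0$, there is $y\in\nn$ orthogonal to $\mm$ with $\lambda(y^2)\neq0$. Adding an element of $\rr$, we may assume $\lambda(y)=0$. Then $R^\perp=R+\CC y$. As $R^\perp$ is an $R$-module, $y\mm\subseteq\mm$. So $\mm$ is an ideal of the local ring $R[y]$, and $R[y]\subseteq\mm^\perp$. The elements $1,y,y^2$ are independent modulo $\mm$, so $R[y]/\mm\cong\CC[t]/(t^3)$. Put
\[
 \widehat R=R[y]\times_{\CC[t]/(t^3)}\CC\{t\}.
\]
This singularity has $m+1$ branches, delta invariant $(\delta-2)+3$, and conductances $(c_1,\ldots,c_m,3)$. So it has genus $5$, and it is Gorenstein by \eqref{eq:gor}. Its model is smoothable by Step 3. The functions in $\widehat R$ that are constant on the new branch form the ring $R$, so contracting the new line gives the model of $R$. By Lemma \ref{lem:blowdown}, $R$ is smoothable, a contradiction.

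\emph{Step 5: $\sigma\neq5$.} Suppose $\sigma=5$. By \eqref{eq:sigma}, there are five deep branches, each with $(e_i,c_i)=(1,3)$. Then $H=L(V)$ for a plane $V\subseteq\CC^5$ lying in no coordinate hyperplane. After rescaling the $t_i$, $V$ is spanned by $(1,\ldots,1)$ and a vector $u$. If $u$ had only two distinct entries, $H$ would be a transverse union. So it has at least three. The products of pairs of elements of $V$ then span a space of dimension $3$, and $\edim H=2+(5-3)=4$. Moreover, some entry of $u$ occurs only once. Reordering and subtracting a constant, we may assume $u_5=0$ and $u_1,\ldots,u_4\neq0$. Consider the ring
\[
 A=\{(f_1,\ldots,f_5)\in\CC[t]^5 : f_1(0)=\cdots=f_4(0),\ \ f_i(1/u_i)=f_5(1/u_i)\text{ for }i\leq4\},
\]
filtered by degree. Its elements of degree zero are the constants. Its elements of degree at most one have $f_i=\alpha+\beta_it$ for $i\leq4$ and $f_5=\alpha'+\beta_5t$, with $\beta_i=\beta_5+(\alpha'-\alpha)u_i$. So their leading coefficients fill out $V$. In each degree at least two, all leading coefficients occur, since the conditions can be met by adjusting linear terms. Thus the associated graded ring of $A$ defines $H$. The Rees algebra deforms $H$ to $\operatorname{Spec}A$, which has an ordinary $4$-fold point where the first four lines meet at $t=0$. So $H$ is flexible. This last contradiction completes the proof.
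\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:five}
The generic families of genus at most $5$ are exactly the families of the singularities $L_{g,m}$ with $(g,m)$ in the list \eqref{eq:list}.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:persistent} and \ref{prop:nodeep}, the general member of a generic family of type $(g,m)$ with $g\leq5$ has smooth branches of conductance $2$. So it is some $L(V)$ with $V\neq0$. The Grassmannian of all $L(V)$ is irreducible, so it equals the family. By Lemma \ref{lem:cones}, $(g,m)$ is in the list.

Conversely, let $(g,m)$ be in the list. It suffices to find some generic family of type $(g,m)$. Let $W_\Gamma$ be a component of $\UU_{g,m}$ containing the pointed models of all $L(V)$, and let $(X,p_1,\ldots,p_m)$ be its general member. By comparison with the model of $L_{g,m}$, the $p_i$ are smooth points, every component of $X$ contains one of them, and the $q(p_i)$ are general points of $\PP^{g-1}$.

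The curve $X$ is not smooth. Indeed, $15$ general points of $\PP^2$ lie on no quartic, $10$ general points of $\PP^3$ lie on no quadric, and $13$ general points of $\PP^4$ do not lie on three independent quadrics.

By the first paragraph, each singularity of $X$ has its type in the list \eqref{eq:list}. Since $g\leq5$, there is exactly one singular point. Let $(g',m')$ be its type. By \eqref{eq:genus}, $\sum_v(h_v+b_v-1)=g-g'$. A black vertex with $(h_v,b_v)\neq(0,1)$ has $b_v\leq2(h_v+b_v-1)$. So at least $m'-2(g-g')$ components of $X$ have $(h_v,b_v)=(0,1)$.

If $p_i$ lies on such a component, the seminormalization $X^{sn}$ has a rational function whose only pole is a simple pole at $p_i$. Hence $q(p_i)$ lies in the kernel of $H^1(\OO_X)\to H^1(\OO_{X^{sn}})$, a subspace of dimension $g'$. If $g'<g$, this proper subspace contains at least $10-4>g'$ of the general points $q(p_i)$, which is impossible. So $g'=g$, and $X$ is the model of some $L(V')$ with $m'$ lines. The points $q(p_i)$ are distinct, so each line carries exactly one marked point. Hence $m'=m$.
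\end{proof}

\begin{remark}\label{rmk:literature}
The non-smoothability of the singularities in the list \eqref{eq:list} is due to Pinkham \cite{pinkham}, Greuel \cite{greuel}, and Stevens \cite{stevens_canonical}. Stevens also showed by computer that a particular cone of type $(4,10)$ has only equisingular deformations \cite{stevens_nonsmoothable}. He classified all singularities of genus at most $3$ and decided their smoothability \cite{stevens_rabida}, so Theorem \ref{thm:five} is essentially his in that range. The main new assertion is that the list is complete in genus $4$ and $5$.

The singularities $L_{g,m}$ cannot give all generic families in every genus. Stevens found non-smoothable Gorenstein singularities in each genus $g\geq11$ \cite{stevens_nonsmoothable}, and these deform only to Gorenstein singularities. We do not determine the generic families of genus $6$ or more.
\end{remark}

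\section{Adding branches}\label{sec:series}

Fix $g$. By Proposition \ref{prop:persistent} and \eqref{eq:gor}, after listing the deep branches first, a persistent singularity of genus $g$ has conductances $(c_1,\ldots,c_d,2,\ldots,2)$, where
\[
 c_i\geq3\qquad\text{and}\qquad\sum_{i=1}^d(c_i-2)\leq2g-2.
\]
There are finitely many such vectors $\mathbf c=(c_1,\ldots,c_d)$; we allow $d=0$. Put $\mm_{\mathbf c}=\bigoplus_{i=1}^d(t_i)/(t_i^{c_i})$. If there are $j$ shallow branches, then $\mm/\cc$ is the kernel of a linear surjection
\begin{equation}\label{eq:kernel}
 \mm_{\mathbf c}\oplus\CC^j\to\CC^g,\qquad(f,z)\mapsto\varphi(f)+z_1u_1+\cdots+z_ju_j.
\end{equation}
Let $U$ be the span of the $u_i$. The projection of the kernel to $\mm_{\mathbf c}$ is $\varphi^{-1}(U)$, and the product is $(f,z)(f',z')=(ff',0)$. So the kernel is closed under multiplication if and only if $\varphi(\varphi^{-1}(U)^2)=0$. This condition does not involve $j$.

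\begin{definition}
Let $Z_{\mathbf c}$ be the variety of pairs consisting of a linear map $\varphi:\mm_{\mathbf c}\to\CC^g$ and a subspace $U\subseteq\CC^g$ such that
\[
 \operatorname{im}\varphi+U=\CC^g,\qquad\varphi(t_i^{c_i-1})\neq0\text{ for all }i,\qquad\varphi(\varphi^{-1}(U)^2)=0.
\]
Let $\mathcal A$ be the finite set of irreducible components of all the $Z_{\mathbf c}$. For $\alpha\in\mathcal A$ and $j\geq g$, let $T_{\alpha,j}\subseteq\Ter^g_{d+j}$ be the closure of the set of singularities defined by \eqref{eq:kernel} with $(\varphi,U)\in\alpha$ and with $u_1,\ldots,u_j$ spanning $U$.
\end{definition}

The parameters form an open subset of a vector bundle over $\alpha$, so $T_{\alpha,j}$ is irreducible. It is invariant under permutations of the last $j$ branches. Permutations of the first $d$ branches act through the index $\alpha$, independently of $j$. Every generic family of genus $g$ with $j\geq g$ shallow branches, listed last, is contained in some $T_{\alpha,j}$ and hence equal to it.

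\begin{theorem}\label{thm:series}
There is an integer $j_0$, depending only on $g$, such that for all $\alpha,\beta\in\mathcal A$, each of the statements
\[
 T_{\alpha,j}=T_{\beta,j}\qquad\text{and}\qquad T_{\alpha,j}\text{ is a generic family}
\]
holds either for all $j\geq j_0$ or for no $j\geq j_0$. Consequently, up to ordering the branches, the generic families of genus $g$ consist of finitely many series $(T_{\alpha,j})_{j\geq j_0}$ and finitely many other families.
\end{theorem}
\begin{proof}
Contracting one of the last branches amounts to deleting the corresponding vector $u_i$ from \eqref{eq:kernel}. This defines a morphism on the open set where the map stays surjective, and it sends $T_{\alpha,j+1}$ dominantly to $T_{\alpha,j}$. So $T_{\alpha,j+1}\subseteq T_{\beta,j+1}$ implies $T_{\alpha,j}\subseteq T_{\beta,j}$. As $\mathcal A$ is finite, the inclusions among the $T_{\alpha,j}$ are independent of $j$ for large $j$. It remains to show that for large $j$, if $T_{\alpha,j}$ is generic, then so is $T_{\alpha,j+1}$.

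Let $W_\Gamma$ be a component of $\UU_{g,d+j+1}$ containing the pointed models of all members of $T_{\alpha,j+1}$. Let $C$ be a general such model, and let $X$ be a general member of $W_\Gamma$ near $C$. Every component of $X$ contains a marked point.

For $i>d$, apply Lemma \ref{lem:blowdown} to the contraction of the $i$th line of $C$ and the line bundle $\OO(\sum_{l\neq i}p_l)$. We get a pointed curve $X^{(i)}$, obtained from $X$ by forgetting $p_i$ and contracting its component if that has no other marked point. The curve $X^{(i)}$ is a deformation of the model of a general member of $T_{\alpha,j}$. Since $T_{\alpha,j}$ is generic, Proposition \ref{prop:graphs} shows that these models fill a neighborhood of the general one. So $X^{(i)}$ is itself the model of a member of $T_{\alpha,j}$, with conductances $(\mathbf c,2,\ldots,2)$.

In particular $X$ has at least $d+j$ components, so at most one of them contains more than one marked point. By Theorem \ref{thm:five}, all $g_w\geq3$. So $X$ has at most $g/3$ singular points, and by \eqref{eq:genus}, at most $g$ of its components have $(h_v,b_v)\neq(0,1)$. Therefore, if $j$ is large in terms of $g$, some singular point $x$ lies on three components with $(h_v,b_v)=(0,1)$, each carrying a single marked point, of index greater than $d$.

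Contract one of these three components. The image of $x$ has at least two branches, so it is the unique singular point of the resulting curve $X^{(i)}$. Hence $x$ is the only singular point of $X$, and it has $d+j+1$ branches lying on distinct rational components. So $x$ has type $(g,d+j+1)$. Contraction does not change the conductances of the remaining branches. Using two different choices of $i$, we see that $x$ has conductances $(\mathbf c,2,\ldots,2)$.

The generic family labeling the white vertex of $\Gamma$ is therefore $T_{\beta,j+1}$ for some $\beta$. Lemma \ref{lem:equisingular}, applied to a degeneration of such curves $X$ to $C$, gives $T_{\alpha,j+1}\subseteq T_{\beta,j+1}$. Then $T_{\alpha,j}\subseteq T_{\beta,j}$, and equality holds because $T_{\alpha,j}$ is a component of its territory. Since the inclusions have stabilized, $T_{\alpha,j+1}=T_{\beta,j+1}$, which is generic.

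Finally, the generic families with fewer than $j_0$ shallow branches lie in finitely many territories, so there are finitely many of them.
\end{proof}

\section{Bounded multiplicity}\label{sec:multiplicity}

A singularity of multiplicity $e$ can be viewed as an arc in the moduli space of algebras of rank $e$. That space has finite type, which bounds the complexity of a general perturbation of the arc.

\begin{theorem}\label{thm:multiplicity}
For each $e$ there is a constant $\delta_e$ such that every reduced curve singularity of multiplicity $e$ deforms to a curve whose singularities all have $\delta\leq\delta_e$. In particular, there are only finitely many generic families whose general member has multiplicity $e$.
\end{theorem}
\begin{proof}
Let $B$ be the affine scheme of commutative unital algebra structures on $\CC^e$ \cite{poonen}. The \'etale algebras form a smooth open subset $B^\circ$, where the discriminant does not vanish. Choose a resolution $Y$ of the closure of $B^\circ$ that is an isomorphism over $B^\circ$ and on which the divisor $\sum a_lE_l$ of the discriminant has simple normal crossings. Put $\delta_e=\frac12\max a_l$.

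Let $R$ have multiplicity $e$. It is free of rank $e$ over $\CC\{x\}$ for a general $x\in\mm$. A basis gives a holomorphic map from a disc $\Delta$ to $B$ sending the punctured disc into $B^\circ$. By properness, it lifts to $Y$. In local coordinates on $Y$ in which the $E_l$ are coordinate hyperplanes, write the lift as $(z_i(x))_i$. Consider the maps
\[
 x\mapsto(z_i(x)+sv_i)_i
\]
for general constants $v_i$. Pulling back the universal algebra gives a flat deformation of $R$ with parameter $s$.

Shrink $\Delta$ and let $s\neq0$ be small. For each coordinate defining one of the $E_l$, the function $z_i(x)$ is nonconstant, so $z_i(x)+sv_i$ has only simple zeros. No two of these functions have a common zero, since such a zero would be a root of $v_{i'}z_i(x)-v_iz_{i'}(x)$ other than $x=0$. So the discriminant of the deformed curve over $\Delta$ vanishes to order at most $2\delta_e$ at every point. On the other hand, comparison with the normalization shows that this order is at least twice the delta invariant of any point in the fiber. This proves the first claim.

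A persistent singularity of multiplicity $e$ therefore has $\delta\leq\delta_e$, and so lies in one of finitely many territories.
\end{proof}

\begin{corollary}
Fix $e$, and let $a_g$ be the number of irreducible components of $\UU_{g,0}$ whose general curve is irreducible and has only points of multiplicity at most $e$. Then
\[
 \sum_{g\geq0}a_gz^g=\frac1{1-z}\prod_T\frac1{1-z^{\delta(T)}},
\]
where the product is finite and runs over the generic families of multiplicity at most $e$, up to ordering the branches.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:graphs}, these components correspond to generic graphs with one black vertex $v$. Such a graph is given by $h_v$ and a multiset of generic families, and its genus is $h_v+\sum\delta(T_w)$.
\end{proof}

\section{Counting the components of \texorpdfstring{$\UU_{g,n}$}{U(g,n)}}\label{sec:count}

Call a black vertex a \textbf{leaf} if it has genus $0$, one edge, and no legs.

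\begin{definition}\label{def:skeleton}
Let $g\geq3$ and $k=\lfloor g/3\rfloor$. Let $s_{g,n}$ be the number of isomorphism classes of connected bipartite graphs satisfying \eqref{eq:genus} and having
\begin{enumerate}
\item white vertices numbered $1,\ldots,k$, each of genus $3$, $4$, or $5$, and
\item a possibly empty set of black vertices, with genera $h_v\geq0$, which carry $n$ numbered legs in total and none of which is a leaf.
\end{enumerate}
\end{definition}

The number $s_{g,n}$ is finite by \eqref{eq:genus}. To see that it is positive, join $k$ white vertices of genus $3$ to one black vertex of genus $g-3k$ carrying all the legs, and delete that vertex if it is a leaf.

\begin{theorem}\label{thm:main}
Let $g\geq3$, $n\geq0$, and $k=\lfloor g/3\rfloor$.
\begin{enumerate}
\item For large $N$, the function $c_{g,n}(N)$ is a quasi-polynomial, and
\[
 c_{g,n}(N)=\frac{s_{g,n}}{(k!)^2}\,N^k+O(N^{k-1}).
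\]
\item The decorated graphs of genus $g$ with $n$ legs whose white vertices are labeled by families $L_{\gamma,m}$ from the list \eqref{eq:list} give distinct irreducible components of $\UU_{g,n}$. They account for all but $O(N^{k-1})$ of the components counted by $c_{g,n}(N)$, and for all of them if $g\leq5$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:graphs}, $c_{g,n}(N)$ counts generic graphs with at most $N$ black vertices. By Theorem \ref{thm:five}, each white vertex has $g_w\geq3$. Since $\sum g_w\leq g$, there are at most $k$ white vertices. By \eqref{eq:genus}, at most $g+n$ black vertices are not leaves, and their genera and numbers of edges are bounded. Each white vertex has at most $2g-2$ deep edges.

Choose $j_0$ so that Theorem \ref{thm:series} applies in every genus up to $g$. Call a white vertex $w$ \emph{large} if the number $j_w$ of its shallow edges ending in leaves is at least $j_0$. The \emph{shape} of a generic graph is obtained by deleting these edges and leaves at each large vertex and replacing the label of that vertex by the series to which it belongs. By the bounds above and Theorem \ref{thm:series}, there are finitely many shapes.

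Fix a shape with $l$ large vertices, and let $K$ be the group of permutations of these vertices induced by its automorphisms. By Theorem \ref{thm:series}, the generic graphs of this shape correspond to the $K$-orbits of tuples $(j_w)$ of integers $j_w\geq j_0$. The number of black vertices is $\sum j_w$ plus a constant. The tuples fixed by a given element of $K$ are those that are constant on its cycles. For large $N$, the number of these giving at most $N$ black vertices is a quasi-polynomial whose degree is the number of cycles. By Burnside's lemma, the shape contributes to $c_{g,n}(N)$ a function that is eventually quasi-polynomial and equals
\[
 \frac{N^l}{l!\,|K|}+O(N^{l-1}).
\]

The shapes with $l<k$ contribute $O(N^{k-1})$ in total. If $l=k$, every white vertex is large and has genus at most $g-3(k-1)\leq5$. By Theorem \ref{thm:five}, its label is determined by its genus and its number of edges, and is invariant under all permutations of the edges. So the shapes with $l=k$ are the graphs of Definition \ref{def:skeleton} with the numbering of the white vertices forgotten. Each admits $k!/|K|$ non-isomorphic numberings. Hence $\sum1/|K|=s_{g,n}/k!$, and (i) follows.

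The graphs in (ii) give distinct components by Proposition \ref{prop:graphs} and Theorem \ref{thm:five}. We have just seen that they include every generic graph with $k$ large vertices. If $g\leq5$, they include every generic graph, again by Theorem \ref{thm:five}.
\end{proof}

\begin{example}\label{ex:low_genus}
Let $3\leq g\leq5$ and $n=0$. On a component other than the smoothable one, the general curve has one singular point $L_{\gamma,m}$, with $(\gamma,m)$ in the list \eqref{eq:list}. The component is determined by $(\gamma,m)$ and the pairs $(h_v,b_v)$ of the black vertices that are not leaves. The possibilities are as follows.
\begin{center}
\begin{tabular}{|c|l|}\hline
$g-\gamma$ & black vertices other than leaves\\\hline
$0$ & none\\\hline
$1$ & $(1,1)$;\quad$(0,2)$\\\hline
$2$ & $(2,1)$;\quad$(1,2)$;\quad$(0,3)$;\quad$(1,1),(1,1)$;\quad$(1,1),(0,2)$;\quad$(0,2),(0,2)$\\\hline
\end{tabular}
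\end{center}
Including the smoothable component, we find for $N\geq14$ that
\[
 c_{3,0}(N)=N-13,\qquad c_{4,0}(N)=3N-35,\qquad c_{5,0}(N)=9N-106.
\]
\end{example}

\begin{thebibliography}{CFHR99}

\bibitem[BE77]{be} D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[BG80]{bg} R.-O. Buchweitz and G.-M. Greuel, \emph{The Milnor number and deformations of complex curve singularities}, Invent. Math. \textbf{58} (1980), 241--281.

\bibitem[BGS]{bgs} S.~Bozlee, C.~Guevara, and D.~Smyth, \emph{A stratification of moduli of arbitrarily singular curves}, preprint.

\bibitem[Boz24]{bozlee_conn} S.~Bozlee, \emph{Connectedness of the moduli space of all reduced curves}, arXiv:2407.07657.

\bibitem[Boz26]{bozlee} S.~Bozlee, \emph{Close connectedness of the moduli stack of reduced curves}, arXiv:2604.03930.

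\bibitem[CFHR99]{cfhr} F.~Catanese, M.~Franciosi, K.~Hulek, and M.~Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem[GLS07]{gls} G.-M. Greuel, C.~Lossen, and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[Gre82]{greuel} G.-M. Greuel, \emph{On deformation of curves and a formula of Deligne}, Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math., vol. 961, Springer, 1982, pp.~141--168.

\bibitem[Hal10]{hall} J.~Hall, \emph{Moduli of singular curves}, arXiv:1011.6007.

\bibitem[Har10]{hartshorne} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics, vol. 257, Springer, 2010.

\bibitem[Ish80]{ishii} S.~Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra \textbf{67} (1980), 504--516.

\bibitem[Mum75]{mumford} D.~Mumford, \emph{Pathologies IV}, Amer. J. Math. \textbf{97} (1975), 847--849.

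\bibitem[Nas95]{nash} J.~F. Nash, \emph{Arc structure of singularities}, Duke Math. J. \textbf{81} (1995), 31--38.

\bibitem[Pin74]{pinkham} H.~C. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Poo08]{poonen} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. \textbf{10} (2008), 817--836.

\bibitem[Smy11]{smyth} D.~I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. \textbf{147} (2011), 877--913.

\bibitem[Ste89]{stevens_canonical} J.~Stevens, \emph{On the number of points determining a canonical curve}, Indag. Math. \textbf{51} (1989), 485--494.

\bibitem[Ste96]{stevens_rabida} J.~Stevens, \emph{On the classification of reducible curve singularities}, Algebraic geometry and singularities (La R\'abida, 1991), Progr. Math., vol. 134, Birkh\"auser, 1996, pp.~383--407.

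\bibitem[Ste25]{stevens_nonsmoothable} J.~Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854.

\end{thebibliography}

\end{document}
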